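# A short proof of the Corli–Malaguti theorem on semi-wavefronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corli and Malaguti proved that the equation $\rho_t+f(\rho)_x=(D(\rho)\rho_x)_x+g(\rho)$, with possibly degenerate diffusivity and a single stationary state, has a unique semi-wavefront of every speed. They also found the slope at which the profile reaches $0$, and showed that the profiles are ordered by speed. We give a short proof of the full theorem, including the existence of the threshold speed and its bounds. It uses only calculus and Peano's existence theorem. The main point is to study the reciprocal slope of the profile, which treats all orders of degeneracy at once.

## 1. The theorem

Let $\bar\rho>0$. A dot denotes the derivative with respect to the density $s\in[0,\bar\rho]$, and a prime the derivative with respect to $\xi=x-ct$. We assume:

- $f\in C^1[0,\bar\rho]$ and $f(0)=0$; we write $h=\dot f$;
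- $g\in C[0,\bar\rho]$, $g>0$ on $[0,\bar\rho)$, and $g(\bar\rho)=0$;
- $D\in C^1[0,\bar\rho]$ and $D>0$ on $(0,\bar\rho]$.

There are three cases:
$$
(\mathrm D_0)\ \ D(0)>0;\qquad (\mathrm D_1)\ \ D(0)=0<\dot D(0);\qquad (\mathrm D_2)\ \ D(0)=\dot D(0)=0 .
$$

A *profile* of speed $c$ is a continuous function $\varphi$ from an open interval to $[0,\bar\rho]$ whose flux $V=-D(\varphi)\varphi'$ is locally integrable and satisfies
$$
\bigl(V-c\varphi+f(\varphi)\bigr)'=g(\varphi) \tag{1}
$$
in distributions. This is the weak equation for the travelling wave $\rho=\varphi(x-ct)$. As usual, $D(\varphi)\varphi'$ means the distributional derivative of $A(\varphi)$, where $A(s)=\int_0^sD$. It is the pointwise product whenever $\varphi$ is locally absolutely continuous. By (1), for every profile $V$ is continuous and $A(\varphi)$ is $C^1$.

A *semi-wavefront from* $\bar\rho$ is a monotone nonconstant profile on a half-line $(-\infty,\varpi)$ with $\varphi(-\infty)=\bar\rho$. It is *strict* if it does not extend to a profile on $\mathbb R$. Semi-wavefronts *to* $\bar\rho$ are defined in the same way on $(\varpi,+\infty)$.

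For $c\ge h(0)+2\sqrt{\dot D(0)g(0)}$, put
$$
r_\pm(c)=\tfrac12\Bigl(h(0)-c\pm\sqrt{(h(0)-c)^2-4\dot D(0)g(0)}\Bigr),\qquad\text{so that } r_-\le r_+\le0 .
$$

**Theorem** (Corli–Malaguti [4, Theorem 2.4, with the threshold of Theorem 2.3]).

**(i)** *For every $c\in\mathbb R$ there is a strict classical semi-wavefront $\varphi_c\in C^2(-\infty,0)$ from $\bar\rho$ with speed $c$ and $\varphi_c(0^-)=0$. Every semi-wavefront from $\bar\rho$ with speed $c$ is a restriction of a translate of $\varphi_c$. Thus the maximally defined one is unique up to shifts.*

**(ii)** *The limit $\sigma(c)=\lim_{\xi\to0^-}\varphi_c'(\xi)$ exists in $[-\infty,0)$. In case $(\mathrm D_0)$ it is finite. In cases $(\mathrm D_1)$ and $(\mathrm D_2)$ there is a number $c^*$ such that the flux of $\varphi_c$ tends to zero as $\xi\to0^-$ if and only if $c\ge c^*$. It satisfies*
$$
h(0)+2\sqrt{\dot D(0)g(0)}\ \le\ c^*\ \le\ \max h+2\sqrt{\sup_{0<s<\bar\rho}\frac{D(s)g(s)}{s}}, \tag{2}
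$$
*and $\sigma(c)$ is given by the following table.*

| | $c<c^*$ | $c=c^*$ | $c>c^*$ |
|---|---|---|---|
| $(\mathrm D_1)$ | $-\infty$ | $r_-(c^*)/\dot D(0)$ | $r_+(c)/\dot D(0)$ |
| $(\mathrm D_2)$ | $-\infty$ | $-\infty$ | $-g(0)/(c-h(0))$ |

**(iii)** *If $c_1<c_2$, then $\varphi_{c_2}(\xi)<\varphi_{c_1}(\xi)$ at every $\xi<0$ where $\varphi_{c_2}(\xi)<\bar\rho$.*

The corresponding statements for semi-wavefronts to $\bar\rho$ follow by reflection: $\varphi(\xi)$ is a profile for $(f,c)$ exactly when $\varphi(-\xi)$ is a profile for $(-f,-c)$.

## 2. Previous work, and what is new

Gilding and Kersner [8] proved existence for $h=0$. The general theorem is due to Corli and Malaguti [4]. Their proof, like ours, writes the flux as a function $w(s)$ of the density. It then has five stages.

1. The threshold, and the solutions $w$ for $c\ge c^*$, are imported from Malaguti and Marcelli [9].
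2. The solutions for $c<c^*$ are built by barriers and monotone approximation. Case $(\mathrm D_0)$ is obtained by extending the coefficients to a larger interval.
3. The limit of $w(s)/s$ at $0$ is computed.
4. The slope and the finiteness of $\varpi$ are deduced in four cases. In case $(\mathrm D_2)$ both $w/s$ and $D/s$ can tend to $0$, so three further families of barriers are needed to find the slope $-w/D$.
5. Part (iii) is deduced from the slopes by a second analysis of four cases.

Later papers extend these methods to other degeneracies and sharpen (2); see [1, 2, 3, 10]. The simplest construction of $w$ that I know solves a terminal-value problem for $w^2$. For this substitution see [6, 7]. In the presence of convection, Drábek, Jung, Ko and Zahradníková [5] prove positivity first and then deduce uniqueness. That paper concerns $g(0)=0$, and its asymptotic analysis assumes power-type coefficients, so it does not give (ii).

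What is new here is the proof. It is organized around the reciprocal slope
$$
u=D/w=-1/\varphi'.
$$

- **The slope is computed once.** A differential equation for $u$ replaces stages 3 and 4. It does not distinguish $(\mathrm D_1)$ from $(\mathrm D_2)$, and the borderline case $c^*=h(0)$ needs no separate treatment. The lower bound in (2) is a by-product.
- **Parts (i) and (iii) no longer depend on (ii).** They follow by integrating $u$, without any reference to the threshold or to the three cases.
- **No result on travelling waves is imported.** The threshold comes from a Lipschitz estimate in $c$ and one linear barrier.

The proof also gives slightly more than [4]: no profile, monotone or not, continues $\varphi_c$ beyond $0$. In [4, §8] the possibility of pasting two semi-wavefronts is left undecided in one subcase of $(\mathrm D_2)$.

Several ingredients are borrowed. The construction in Section 3 follows [5, 6, 7]. Identity (5) is a form of the integral equation of [8]. Level crossing and comparison with nearby speeds are applied to $w/s$ in [4, Proposition 5.1], and we adapt them to $u$. Everything we use is proved below.

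## 3. The flux

We shall use the following observation repeatedly.

> **(B)** Let $v$ be continuous on $[a,b]$ and differentiable in $(a,b)$. If $v(b)\le0$, and $\dot v\ge0$ at every interior point where $v>0$, then $v\le0$ on $[a,b]$.

Indeed, if $v(s)>0$, then $v$ would be nondecreasing between $s$ and its next zero, which is absurd.

Consider the problem
$$
\dot w=c-h-\frac{Dg}{w}\quad\text{and}\quad w>0\quad\text{in }(0,\bar\rho),\qquad w(\bar\rho^-)=0. \tag{3}
$$

**Lemma.** *For every $c$, problem (3) has a solution $w_c\in C[0,\bar\rho]\cap C^1(0,\bar\rho)$, and $w_c(0)>0$ if $D(0)>0$. Any solution of (3) on an interval $(s_0,\bar\rho)$ coincides there with $w_c$. If $c_1<c_2$, then*
$$
0<w_{c_1}-w_{c_2}\le(c_2-c_1)\bar\rho\qquad\text{in }(0,\bar\rho). \tag{4}
$$

*Proof.* The right side of
$$
\dot y=2(c-h)\sqrt{\max(y,0)}-2Dg,\qquad y(\bar\rho)=0,
$$
is continuous and grows at most linearly in $y$. By Peano's theorem there is a solution $y\in C^1[0,\bar\rho]$. Applying (B) to $-y$ gives $y\ge0$. At a zero $s<\bar\rho$ of $y$ we therefore have $0\le\dot y(s)=-2D(s)g(s)$, which forces $s=0$ and $D(0)=0$. So $w_c=\sqrt y$ solves (3), and $w_c(0)>0$ if $D(0)>0$.

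Let $w_1,w_2$ solve (3) on $(s_0,\bar\rho)$ with speeds $c_1\le c_2$. Then $v=w_2-w_1$ satisfies
$$
\dot v=c_2-c_1+\frac{Dg}{w_1w_2}\,v,\qquad v(\bar\rho^-)=0 .
$$
By (B), $v\le0$. Hence $\dot v\le c_2-c_1$, and so $0\le -v\le(c_2-c_1)\bar\rho$. For $c_1=c_2$ this gives uniqueness. For $c_1<c_2$ it gives (4), because an interior zero of $v$ would be a maximum with $\dot v>0$. ∎

Put $u_c=D/w_c$ on $(0,\bar\rho)$. By (4), for each $s$ the value $u_c(s)$ is continuous and strictly increasing in $c$. Equation (3) reads $\dot w_c=c-h-gu_c$, and integrating it gives
$$
\int_0^s g\,u_c=cs-f(s)-w_c(s)+w_c(0),\qquad 0\le s\le\bar\rho. \tag{5}
$$

## 4. The profile: proof of (i) and (iii)

**Existence.** Since $g(0)>0$, identity (5) shows that $u_c$ is integrable at $0$. Thus
$$
X_c(s)=\int_0^s u_c
$$
is an increasing bijection from $[0,\bar\rho)$ onto an interval $[0,T)$, with $T\le\infty$. Define $\varphi_c(\xi)=X_c^{-1}(-\xi)$ for $-T<\xi<0$. If $T<\infty$, set $\varphi_c=\bar\rho$ on $(-\infty,-T]$.

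The function $\varphi=\varphi_c$ is continuous and nonincreasing, with $\varphi(-\infty)=\bar\rho$ and $\varphi(0^-)=0$. Put $V=w_c(\varphi)$. By (3) and $g(\bar\rho)=0$, for $\xi\ne-T$ we have
$$
\varphi'=-\frac{V}{D(\varphi)},\qquad V'=\bigl(c-h(\varphi)\bigr)\varphi'+g(\varphi). \tag{6}
$$
The right sides extend continuously across $-T$, so (6) holds there too. Hence $\varphi$ and $V$ are $C^1$, and the first equation then gives $\varphi\in C^2(-\infty,0)$. The second equation is (1).

**Uniqueness.** Let $\varphi$ be any semi-wavefront from $\bar\rho$ with speed $c$, and let $V$ be its flux. Then $\varphi$ is nonincreasing. It is positive, because (1) and $g(0)>0$ forbid it to vanish on an interval. Since $A(\varphi)\in C^1$, it follows that $\varphi\in C^1$. By (1), $V\in C^1$ and (6) holds.

We have $V\ge0$. At a zero of $V$, therefore, $V'=\varphi'=0$, and (6) gives $g(\varphi)=0$. Thus $\varphi'<0$ wherever $\varphi<\bar\rho$. On that set we may write $V=w(\varphi)$, and by (6) the function $w$ is a positive solution of the differential equation in (3) on some interval $(s_0,\bar\rho)$.

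We check that $w(\bar\rho^-)=0$. If $\varphi$ attains its maximum $\bar\rho$, then $V=0$ wherever it does, and the claim follows by continuity. Otherwise, note that $V-c\varphi+f(\varphi)$ is monotone by (1). So $V=-A(\varphi)'$ has a limit at $-\infty$, and this limit is $0$ because $A(\varphi)$ is bounded.

By the Lemma, $w=w_c$. Hence $X_c(\varphi)'=-1$ wherever $\varphi<\bar\rho$, and $\varphi$ is a restriction of a translate of $\varphi_c$.

**Strictness.** Suppose that a profile $\varphi$ extends $\varphi_c$ beyond $0$. The $C^1$ function $A(\varphi)\ge0$ vanishes at $0$, so $0=V(0)=w_c(0)$. By (5), $cs-f(s)\ge0$ for all $s$. Integrating (1) gives
$$
-A(\varphi)'(\xi)=V(\xi)=c\varphi(\xi)-f(\varphi(\xi))+\int_0^\xi g(\varphi)>0\qquad\text{for }\xi>0 .
$$
Then $A(\varphi)$ becomes negative, a contradiction.

**Ordering.** Let $c_1<c_2$ and $s=\varphi_{c_2}(\xi)<\bar\rho$. Since $u_{c_1}<u_{c_2}$, we have $X_{c_1}(s)<X_{c_2}(s)=-\xi$. This means that $s<\varphi_{c_1}(\xi)$. ∎

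## 5. The slope: proof of (ii)

Since $\varphi_c'=-1/u_c(\varphi_c)$ near $\xi=0$, we must find $u_c(0^+)$. If $w_c(0)>0$, this limit is $D(0)/w_c(0)$. By the Lemma, this settles case $(\mathrm D_0)$.

Assume from now on that $D(0)=0$, and let
$$
Z=\{c:\ w_c(0)=0\}.
$$
This is the set of speeds for which the flux of $\varphi_c$ tends to zero at $0$. For $c\notin Z$ we have $u_c(0^+)=0$, so $\sigma(c)=-\infty$.

For every $c$, differentiating $u_cw_c=D$ gives
$$
w_c\,\dot u_c=P_c(s,u_c),\qquad\text{where}\quad P_c(s,k)=g(s)k^2-\bigl(c-h(s)\bigr)k+\dot D(s). \tag{7}
$$

**Step 1: the two possible limits.** Let $c\in Z$. The quadratic $P_c(0,\cdot)$ has at most two roots. For any other $k>0$, the function $P_c(\cdot,k)$ has a fixed nonzero sign near $s=0$. By (7), $u_c$ can cross the level $k$ there in only one direction, so $u_c-k$ has constant sign near $0$. No such $k$ can therefore lie strictly between the lower and upper limits of $u_c$ at $0$. Hence $u_c(0^+)$ exists in $[0,\infty]$.

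Put
$$
\mu=\mu(c)=g(0)\,u_c(0^+),\qquad \lambda=\lambda(c)=c-h(0)-\mu .
$$
By (3), $\dot w_c(s)\to\lambda$ as $s\to0$. Since $w_c(0)=0$, the mean value theorem gives $w_c(s)/s\to\lambda$. In particular $\lambda\ge0$, so $\mu$ is finite. Letting $s\to0$ in the identity $(w_c/s)(gu_c)=gD/s$, we obtain
$$
\lambda,\mu\ge0,\qquad \lambda+\mu=c-h(0),\qquad \lambda\mu=\dot D(0)g(0). \tag{8}
$$
It follows that $c\ge h(0)+2\sqrt{\dot D(0)g(0)}$, and that $\lambda,\mu$ are the numbers $-r_+(c),-r_-(c)$ in some order.

**Step 2: the threshold.** Let $m=\sqrt{\sup_s D(s)g(s)/s}\in(0,\infty)$, and take $c=\max h+2m$. Wherever $w_c(s)>ms$, equation (3) gives $\dot w_c\ge2m-m=m$. By (B), $w_c(s)\le ms$ for all $s$, so this $c$ belongs to $Z$.

Thus $Z$ is nonempty, and it is bounded below by Step 1. By (4), the nonnegative function $c\mapsto w_c(0)$ is continuous and nonincreasing. Therefore $Z=[c^*,\infty)$, where $c^*$ satisfies (2).

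**Step 3: for $c>c^*$, $\mu$ is the larger number.** We have $w_c\le w_{c^*}$, and $-r_-$ is strictly increasing. Hence
$$
\lambda(c)\le\lambda(c^*)\le-r_-(c^*)<-r_-(c).
$$
So $\mu(c)=-r_-(c)$.

**Step 4: for $c=c^*$, $\mu$ is the smaller number.** Suppose instead that $\lambda<\mu$, and choose $k$ with $\lambda<g(0)k<\mu$. Then $0<k<u_{c^*}(0^+)$, and by (8)
$$
g(0)P_{c^*}(0,k)=\bigl(g(0)k-\lambda\bigr)\bigl(g(0)k-\mu\bigr)<0 .
$$
So we can fix a small $\delta>0$ such that
$$
u_c(\delta)>k\qquad\text{and}\qquad\max_{0\le s\le\delta}P_c(s,k)<0
$$
for $c=c^*$. By continuity in $c$, both inequalities also hold for some $c<c^*$.

For this $c$ we have $u_c>k$ on all of $(0,\delta]$. Otherwise, at the last point before $\delta$ where $u_c=k$ we would have $\dot u_c\ge0$, contrary to (7). Thus $w_c<D/k$ on $(0,\delta]$, so $w_c(0)=0$. This contradicts $c<c^*$. Hence $\mu(c^*)=-r_+(c^*)$.

**Conclusion.** For $c\ge c^*$ we have $\sigma(c)=-g(0)/\mu(c)$, read as $-\infty$ when $\mu(c)=0$. In case $(\mathrm D_1)$ we have $r_+r_-=\dot D(0)g(0)>0$. In case $(\mathrm D_2)$ we have $r_+=0$ and $r_-=h(0)-c$. Steps 3 and 4 now give the remaining entries of the table, and the Theorem is proved. ∎

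## 6. Complements

This section is not needed for the Theorem. It shows that the same tools give the companion results. Write $K=\max|c-h|$.

**Whether the profile reaches $\bar\rho$** ([4, Theorem 2.5]). *Let $L>0$. If $g(s)\le L(\bar\rho-s)$ near $\bar\rho$, then $\varphi_c<\bar\rho$ everywhere. If $g(s)\ge L(\bar\rho-s)^\alpha$ near $\bar\rho$, with $0<\alpha<1$, then $\varphi_c=\bar\rho$ on a half-line.*

Put $t=\bar\rho-s$, and work on a short interval ending at $\bar\rho$, on which $t\le1$ and $D$ is bounded away from $0$. We must decide whether $T=\int_0^{\bar\rho}D/w_c$ is finite.

In the first case, $Dg\le Mt$ for some $M>0$. Choose $a>0$ with $a\ge K+M/a$. Wherever $w_c>at$,
$$
\frac d{ds}(w_c-at)\ge a-K-M/a\ge0 .
$$
By (B), $w_c\le at$, so $T=\infty$.

In the second case, $Dg\ge Mt^\alpha$ for some $M>0$. Let $\beta=(1+\alpha)/2<1$, and choose $a>0$ with $M/a\ge a+K$. Wherever $w_c<at^\beta$,
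$$
\frac d{ds}(at^\beta-w_c)\ge(M/a-a)\,t^{\beta-1}-K\ge0 .
$$
By (B), $w_c\ge at^\beta$, so $T<\infty$.

**Diffusivity with infinite slope at $0$** (compare [4, Theorem 2.6]). Sections 3 and 4 never differentiate $D$ at $0$. So (i) and (iii) hold for every $D\in C[0,\bar\rho]\cap C^1(0,\bar\rho]$ that is positive on $(0,\bar\rho]$. If $D(0)>0$, then $\sigma(c)=-w_c(0)/D(0)$ is finite and negative.

If $D(0)=0$ and $D(s)/s\to\infty$, then $w_c(0)>0$, and hence $\sigma(c)=-\infty$, for every $c$. Indeed, $w_c(0)=0$ would give $0<w_c\le Ks$ by (3). Then $\dot w_c\le K-Dg/(Ks)\to-\infty$ as $s\to0$, contradicting $w_c>0$.

**The sharper upper bound for $c^*$** ([2, 10]). In Step 2, take instead
$$
m=\Bigl(\sup_s\frac1s\int_0^s\frac{D(\tau)g(\tau)}\tau\,d\tau\Bigr)^{1/2},\qquad c=\sup_s\frac{f(s)}s+2m,
$$
and replace the barrier $ms$ by
$$
b(s)=cs-f(s)-\frac1m\int_0^s\frac{D(\tau)g(\tau)}\tau\,d\tau\ \ge\ ms .
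$$
Wherever $w_c>b$, we have $\dot w_c-\dot b=Dg\,\bigl(\frac1{ms}-\frac1{w_c}\bigr)\ge0$. By (B), $w_c\le b$. Hence $w_c(0)=0$, and $c^*\le\sup_s f(s)/s+2m$.
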